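\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\braket}[2]{\langle #1\vert #2\rangle}
\newcommand{\C}{{\bf C}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{\sl Classification of the Barut-Girardello\\ Coherent States of $U(N,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every irreducible unitary representation of the universal
cover of $U(N,1)$, all maximal commuting families of complex generators whose
joint eigenstates resolve unity with a positive measure.
The criterion is a single inequality for $(N+1)\times(N+1)$ matrices.
The same inequality characterizes the commuting families, maximal or not,
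which have such a measure in all lowest weight representations.
\end{abstract}

\section{Introduction}

The coherent state of the harmonic oscillator diagonalizes the annihilation
operator~\cite{GLAUBER}, and most of its applications rest on the resolution
of unity.
Barut and Girardello (BG) showed that the eigenstates of the lowering operator
of $SU(1,1)$ also resolve unity~\cite{BG}.

Fujii and Funahashi extended this to the $N$ lowering operators of $U(N,1)$ in
a series of representations labeled by $K>0$, and found the measure~\cite{FF}.
Trifonov treated boson representations of $u(p,q)$ and
$sp(N,{\bf R})$~\cite{TRIF98}.
For Hermitian groups of tube type, the measure was obtained by Hilgert,
Kobayashi, M\"ollers and {\O}rsted for the minimal representation~\cite{HKMO}
and by M\"ollers for all unitary highest weight representations of scalar
type~\cite{MOL}.
In these works the operators to be diagonalized are the standard lowering
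operators.

Other complex combinations of the generators have eigenstates too.
They are known as intelligent states~\cite{TRIF94} or algebra
eigenstates~\cite{BRIF}.
We know of no earlier criterion which decides whether they resolve unity.
The nearest results come from operator theory: the measure of Kriete and Trutt
for the Ces\`aro operator~\cite{KT} and its extension~\cite{MRR}, which
correspond to one special element of the complexified $su(1,1)$.

In this paper we give such a criterion for $U(N,1)$, letting both the commuting
generators and the representation vary.
We list all maximal families which have a measure.
The theorem of \cite{FF} is one entry of the list in one series of
representations.
For $N\ge2$ this entry turns out to be the only one which can give a connected
continuous family of normalizable states.
The new result is the classification; the measures needed for it are built from
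the known ones mentioned above.

The paper is arranged in the following way.
Section \ref{sec:cs} fixes the definitions.
In Section \ref{sec:class} we state the theorem and derive normal forms.
We construct the measures in Section \ref{sec:measure} and prove the converse in
Section \ref{sec:nec}.
Section \ref{sec:list} gives the list of maximal families, and
Section \ref{sec:disc} discusses the limits of the criterion.

\section{Coherent States}\label{sec:cs}

Let $N\ge1$ and $\eta={\rm diag}(1,\dots,1,-1)$.
For vectors in $\C^{N+1}$ and matrices we write
\begin{equation}
 x^\sharp=x^\dagger\eta\ ,\quad (x,y)=x^\sharp y\ ,\quad
 X^\sharp=\eta X^\dagger\eta\ .
\end{equation}
The standard basis is $e_1,\dots,e_N$ and $f\equiv e_{N+1}$.
A nonzero vector is positive, negative or null according to the sign of
$(x,x)$, and orthogonality refers to this form.
We often use three elementary facts.
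A subspace on which $(x,x)\le0$ has dimension at most one.
If $w$ is negative, $w^\perp$ is positive definite.
If $u$ is null, $(x,x)\ge0$ on $u^\perp$, with equality only on $\C u$.

The generators of $u(N,1)$ satisfy
\begin{equation}
 [E_{\alpha\beta},E_{\gamma\delta}]
 =\eta_{\beta\gamma}E_{\alpha\delta}-\eta_{\delta\alpha}E_{\gamma\beta}\ ,
 \quad E_{\alpha\beta}^\dagger=E_{\beta\alpha}\ .
\end{equation}
Let $X\mapsto\hat X$ be the linear map which sends the matrix
$e_\alpha e_\beta^\sharp$ to $E_{\alpha\beta}$.
It preserves commutators and sends $X^\sharp$ to $\hat X^\dagger$.

A representation means an irreducible unitary representation of the universal
cover of $U(N,1)$.
Operators act on the space $\cD$ of $u(N)\oplus u(1)$-finite vectors.
These are analytic vectors~\cite{HC,NELSON}: for $\psi\in\cD$ and $X_i$ in a
fixed finite set,
\begin{equation}\label{analytic}
 \|\hat X_1\cdots\hat X_r\psi\|\le C^{r+1}r!\ .
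\end{equation}
A representation is of lowest (highest) weight if $E_{N+1,N+1}$ is bounded below
(above).
In the lowest weight case the eigenspaces of $E_{N+1,N+1}$ are finite
dimensional.
The lowest one, $V$, is irreducible under $u(N)\oplus u(1)$ and is killed by the
$E_{N+1,\alpha}$, and the $E_{\alpha,N+1}$ $(\alpha\le N)$ generate $\cD$ from
it.

Two examples will be needed.
On the Fock space $\cF$ of $N+1$ oscillators put, for $\alpha,\beta\le N$,
\begin{equation}
 E_{\alpha\beta}=a_\alpha^\dagger a_\beta\ ,\quad
 E_{\alpha,N+1}=a_\alpha^\dagger a_{N+1}^\dagger\ ,\quad
 E_{N+1,N+1}=a_{N+1}a_{N+1}^\dagger\ .
\end{equation}
It is a direct sum of lowest weight representations, and here $\cD$ means the
span of the number states.
The second example, $\cH_K$ $(K>0)$, consists of polynomials in
$z_1,\dots,z_N$.
The monomials are orthogonal with
$\|z^n\|^2=n_1!\cdots n_N!\,(K)_{n_1+\cdots+n_N}$, where
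$(K)_n=\Gamma(K+n)/\Gamma(K)$, and
\begin{equation}
 E_{\alpha\beta}=z_\alpha\partial_\beta\ ,\quad
 E_{\alpha,N+1}=z_\alpha\ ,\quad
 E_{N+1,N+1}=K+\sum_\alpha z_\alpha\partial_\alpha\ .
\end{equation}
The result of \cite{FF} is that $\|\psi\|^2=\int|\psi(z)|^2d\mu_K$ with
\begin{equation}\label{ffmeasure}
 d\mu_K=\frac{2\|z\|^{K-N}K_{K-N}(2\|z\|)}{\pi^N\Gamma(K)}\,d^{2N}z
 =\frac{d^{2N}z}{\pi^N\Gamma(K)}\int_0^\infty dx\,x^{K-N-1}e^{-x-\|z\|^2/x}\ .
\end{equation}

Now let $\cA$ be a {\em commuting family}, that is, a complex linear space of
mutually commuting matrices.
We call it a {\em BG family} in a given representation (or in $\cF$) if there
are a $\sigma$-finite positive measure $\mu$ on a set $\Omega$, linear
functionals $\bra{\omega}$ on $\cD$ and numbers $\zeta_T(\omega)$, all
measurable in $\omega\in\Omega$, such that on $\cD$
\begin{equation}\label{def}
 \bra{\omega}\hat T=\zeta_T(\omega)\bra{\omega}\quad(T\in\cA)\ ,\qquad
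 \int d\mu(\omega)\,\ket{\omega}\bra{\omega}=1\ .
\end{equation}
Thus $\ket{\omega}$ is a joint eigenstate of the $\hat T^\dagger$.
Degenerate eigenvalues and non-normalizable states are allowed.
Formula (\ref{ffmeasure}) says that the $e_\alpha f^\sharp$ $(\alpha\le N)$ span
a BG family in $\cH_K$.
Since $\hat1$ is a constant in each representation, we may always assume
$1\in\cA$.

Let $T_1,\dots,T_m$ be a basis of $\cA$, and use multi-indices $I,J$.
Then $\cA$ is a BG family if and only if
\begin{equation}\label{hb}
 \sum_{I,J}\braket{\hat T^I\psi_J}{\hat T^J\psi_I}\ge0
 \quad\text{for all finite collections }\psi_I\in\cD\ .
\end{equation}
This is the Halmos-Bram condition for subnormality~\cite{BRAM}, in the form for
analytic vectors due to Stochel and Szafraniec~\cite{SS}.
(Appendix \ref{app:hb} recalls the proof.)
The inequality extends by continuity to the smooth vectors, which are invariant
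under the group.
So $g\cA g^{-1}$ is a BG family together with $\cA$, for every $g\in U(N,1)$.

By (\ref{analytic}), the distribution of $(\zeta_{T_1},\dots,\zeta_{T_m})$ under
$|\braket{\omega}{\psi}|^2d\mu$ has a finite exponential moment.
It is therefore determined by its moments
$\braket{\hat T^I\psi}{\hat T^J\psi}$.
In this sense the resolution of unity is unique whenever it exists.

\section{Classification of Barut-Girardello Coherent States}\label{sec:class}

For a matrix $T$ we introduce the Hermitian form
\begin{equation}
 Q_T(x)\equiv(x,[T^\sharp,T]x)=(Tx,Tx)-(T^\sharp x,T^\sharp x)\ .
\end{equation}
Matrices with $Q_T\ge0$ are the hyponormal matrices of indefinite linear
algebra~\cite{MEHL}.

\medskip\noindent{\bf Theorem.}
{\em Let $\cA$ be a commuting family.
\begin{enumerate}
\item The following are equivalent:

{\rm(a)} $Q_T\ge0$ for every $T\in\cA$;

{\rm(b)} $\cA$ is a BG family in every lowest weight representation;

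{\rm(c)} $\cA$ is a BG family in $\cF$.
\item If $\cA$ is maximal, they are also equivalent to

{\rm(d)} $\cA$ is a BG family in at least one infinite dimensional lowest weight
representation.
\item In a representation which is of neither lowest nor highest weight, $\cA$
is a BG family if and only if $Q_T=0$ for every $T\in\cA$.
\end{enumerate}}

Complex conjugation of the representation exchanges lowest with highest weight
and $\cA$ with $\cA^\sharp$, so for highest weights the condition is $Q_T\le0$.
The finite dimensional representations are characters, where every family is a
BG family.
Hence the theorem decides the question for all maximal families in all
representations.

In the $N=1$ case any non-scalar matrix spans a maximal family with $1$.
Put $K_+=E_{12}$, $K_-=E_{21}$, $2K_3=E_{11}+E_{22}$.
The theorem then says that the eigenstates of
$\alpha K_-+\beta K_3+\gamma K_+$ resolve unity in $\cH_K$ exactly when
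\begin{equation}
 |\alpha|^2-|\gamma|^2\ge|\alpha\beta^*-\beta\gamma^*|\ .
\end{equation}

We begin the proof by solving (a).
Call a subspace {\em reducing} if it is invariant under $\cA$ and $\cA^\sharp$.
Its orthogonal complement is then reducing too.
So $\C^{N+1}$ is an orthogonal sum of {\em blocks}, by which we mean minimal
nonzero nondegenerate reducing subspaces.
One block, $L$, contains negative vectors, and the others are positive definite.
We put $\dim L=k+1$.

{\em If {\rm(a)} holds, then after a conjugation by $U(N,1)$ one of the
following cases occurs.}
\begin{itemize}
\item[(A)] Each $T\in\cA$ has the form
 $D+\sum_{\alpha\le k}t_\alpha e_\alpha f^\sharp$.
\item[(B)] $k=1$, and each $T\in\cA$ has the form
 $D+t\,e_1(f+ce_1)^\sharp$ with a fixed $0<c\le1$.
\item[(C)] There is a reducing null line.
\end{itemize}
Here $D$ is a diagonal matrix which is scalar on
$L={\rm span}(e_1,\dots,e_k,f)$.

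To see this, note that on a positive definite block $[T^\sharp,T]$ is
nonnegative and traceless, hence zero.
Commuting normal matrices have a common orthonormal eigenbasis, so such a block
is a line.
If $k=0$ we have (A).
So we work in $L$ with $k\ge1$ and assume that (C) fails.
Then $L$ contains no reducing line at all.

Let $v$ be a common eigenvector of $\cA$ and put $\cM=\{T\in\cA\mid Tv=0\}$.
For $T\in\cM$,
\begin{equation}\label{eigen}
 (v,T^\sharp v)=0\ ,\qquad (T^\sharp v,T^\sharp v)=-Q_T(v)\le0\ .
\end{equation}
As $\C v$ is not reducing, $\cM^\sharp v$ is a line $\C w$ with $w\perp v$ and
$(w,w)\le0$.
Suppose $w$ is null.
Then $Q_T(v)=0$, and $Q_T\ge0$ gives $[T^\sharp,T]v=0$, that is,
$TT^\sharp v=0$.
Thus $Tw=0$ for the dense set of $T\in\cM$ with $T^\sharp v\ne0$, and so for all
$T\in\cM$.
Now (\ref{eigen}) with $w$ in place of $v$ gives $\cM^\sharp w\subset\C w$,
which makes $\C w$ reducing.
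Therefore $w$ is negative, say $(w,w)=-1$, and $W\equiv w^\perp$ is positive
definite.

Write $W=\C v\oplus R$ with $R\perp v$, and take $T\in\cM$ with $T^\sharp v=w$.
For $y\in R$, both $Ty$ and $T^\sharp y$ are orthogonal to $v$, so
\begin{equation}
 Ty=By+\alpha(y)w\ ,\qquad T^\sharp y=B^\dagger y+\beta(y)w\ ,
\end{equation}
with an operator $B$ on $R$.
Then
\begin{equation}
 0\le Q_T(y-\beta(y)v)=\|By\|^2-\|B^\dagger y\|^2-|\alpha(y)|^2\ .
\end{equation}
Summing over an orthonormal basis of $R$, we find that $\alpha=0$ and that $B$
is normal.
By density, every $T\in\cA$ leaves $W$ invariant and restricts there to a normal
operator $A_T$.
In particular $w$ is a common eigenvector of $\cA^\sharp$.

Put $\cA_0=\{T\in\cA\mid T^\sharp w=0\}$.
For $T\in\cA_0$ we have $b_T\equiv Tw\in W$, and
\begin{equation}
 Q_T(y+sw)=\|A_Ty+sb_T\|^2-\|A_Ty\|^2+|(b_T,y)|^2\qquad(y\in W,\ s\in\C)\ .
\end{equation}
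For $y\perp b_T$, positivity at small $s$ forces $A_Ty\perp b_T$.
Since $A_T$ is normal, $b_T$ lies in an eigenspace of $A_T$.
For $T$ outside finitely many hyperplanes, these eigenspaces are the joint
eigenspaces of $\cA_0$ in $W$.
So the linear space $\cA_0w$ lies in their union, hence in one of them, say with
eigenvalue $\chi(T)$.
It follows that $\C w+\cA_0w$ is reducing and nondegenerate, and thus equals
$L$.
Hence $A_T=\chi(T)1_W$, and commutativity reads
\begin{equation}
 \chi(S)\,b_T=\chi(T)\,b_S\qquad(S,T\in\cA_0)\ .
\end{equation}
If $\chi=0$ we have (A).
Otherwise $k=1$ and $\cA_0$ is one dimensional on $L$.
After a choice of phase it is spanned by $T=e_1(f+ce_1)^\sharp$ with $c>0$.
For this matrix $Q_T(x)=|(f+ce_1,x)|^2+(1-c^2)|(e_1,x)|^2$, so $c\le1$ and we
have (B).

\section{Construction of the Measure}\label{sec:measure}

In this section we prove (a)$\Rightarrow$(b).
Condition (c) then follows by taking a direct sum.

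In the cases (A) and (B) we restrict the representation to
$u(k,1)\oplus u(1)^{N-k}$.
Since $E_{N+1,N+1}$ is bounded below with finite dimensional eigenspaces, $\cD$
is an orthogonal direct sum of irreducible lowest weight modules.
On each of them $\hat D$ is a constant.
So we may assume $k=N\ge1$ and $D=0$.

Let $(m_1\ge\dots\ge m_N)$ be the highest $u(N)$ weight of $V$, and let $\kappa$
be the value of $E_{N+1,N+1}$ on $V$.
A shift $E_{\alpha\beta}\to E_{\alpha\beta}+\lambda\eta_{\alpha\beta}$ only adds
constants to the $\hat T$, so we arrange $m_N=0$.
Let $\ell$ be the number of nonzero $m_j$.
Unitarity requires
\begin{equation}\label{unitary}
 \kappa\ge\ell\ ,
\end{equation}
as is known from \cite{EHW}.
Indeed, for $v_\alpha\in V$,
\begin{equation}
 \Big\|\sum_\alpha E_{\alpha,N+1}v_\alpha\Big\|^2
 =\sum_{\alpha,\beta}\bra{v_\alpha}\kappa\delta_{\alpha\beta}
 +E_{\beta\alpha}\ket{v_\beta}\ .
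\end{equation}
The operator on the right equals $\kappa+m_j-j+1$ on the component of
$\C^N\otimes V$ in which $m_j$ is raised by one, and $j=\ell+1$ gives
(\ref{unitary}).

\medskip\noindent{\em Case {\rm(A)}.}
We combine (\ref{ffmeasure}) with the oscillator construction of \cite{KV}.
Consider $\cF^{\otimes\ell}\otimes\cH_{\kappa-\ell}$, where $\cH_0$ is the
trivial representation.
Realize the $i$-th copy of $\cF$ by polynomials in Bargmann variables
$y_{1i},\dots,y_{N+1,i}$.
The vector
\begin{equation}
 \prod_{j=1}^{\ell}\big(\det(y_{\alpha i})_{\alpha,i\le j}\big)^{m_j-m_{j+1}}
\end{equation}
has the weight $(m_1,\dots,m_N;\kappa)$.
It is killed by the $E_{N+1,\alpha}$ and by the $E_{\alpha\beta}$ with
$\alpha<\beta\le N$.
By unitarity it generates an irreducible module, which is therefore the given
one.
There $E_{\alpha,N+1}$ is the multiplication by
\begin{equation}
 \zeta_\alpha=z_\alpha+\sum_{i=1}^\ell y_{\alpha i}\,y_{N+1,i}\ .
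\end{equation}
So (\ref{def}) holds with $\bra{\omega}$ the evaluation at $\omega=(y,z)$ and
\begin{equation}
 d\mu=d\mu_{\kappa-\ell}(z)\prod_{\alpha,i}
 \frac{e^{-|y_{\alpha i}|^2}d^2y_{\alpha i}}{\pi}\ ,
\end{equation}
where $\mu_0$ is the unit mass at $z=0$.

\medskip\noindent{\em Case {\rm(B)}.}
Here $N=1$, so the module is trivial or is $\cH_K$.
In the orthonormal basis of $\cH_K$,
\begin{equation}
 \hat T\ket{n}=(E_{12}+cE_{11})\ket{n}
 =\sqrt{(n+1)(K+n)}\,\ket{n+1}+cn\ket{n}\ .
\end{equation}
For $\omega\in\C$, the equation $\bra{\omega}\hat T=\omega\bra{\omega}$ is
solved by
\begin{equation}\label{newton}
 \braket{\omega}{n}=\frac{p_n(\omega)}{\sqrt{n!(K)_n}}\ ,\qquad
 p_n(\omega)=\prod_{j=0}^{n-1}(\omega-jc)\ .
\end{equation}
These states resolve unity with the positive measure defined by
\begin{equation}\label{lines}
\begin{split}
 \int\varphi\,d\mu=\frac{c^{2K}}{2\pi\Gamma(K)}
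 \sum_{j,l=0}^\infty\frac{(1-c^2)^l}{j!\,l!}
 \int_{-\infty}^\infty dy\,&
 \Big|\Gamma\Big(\frac{K+j+l}{2}+iy\Big)\Big|^2\\
 &\times\varphi\Big(\frac{c(j-l-K)}{2}+icy\Big)\ ,
\end{split}
\end{equation}
as we show in Appendix \ref{app:lines}.
For $c=1$ this is the measure of \cite{KT,MRR}, up to a change of variable.
For $c<1$ the ratio test shows that all the states (\ref{newton}) are
normalizable and continuous in $\omega$.

\medskip\noindent{\em Case {\rm(C)}.}
Let $\C u$ be the reducing null line and put $Z=uu^\sharp$.
Conjugating $E_{N+1,N+1}\ge\kappa$ gives
$\widehat{xx^\sharp}\ge-\kappa(x,x)$ for all negative $x$.
Letting $x\to u$, we get $\hat Z\ge0$.

The operator induced by $[T^\sharp,T]$ on the positive definite space
$u^\perp/\C u$ is nonnegative and traceless.
So $Q_T$ vanishes on $u^\perp$, and $[T^\sharp,T]$ is a nonnegative multiple of
$Z$.
By polarization, and because $u$ is an eigenvector of $T$ and $T^\sharp$,
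\begin{equation}
 [S^\sharp,T]=h(S,T)Z\ ,\qquad [T,Z]=\delta(T)Z\qquad(S,T\in\cA)\ .
\end{equation}
Here $h(S,T)=\sum_a l_a(S)^*l_a(T)$, and the $l_a$ and $\delta$ are linear
functions on $\cA$.
Put $\rho(T)=\int_0^1e^{-\tau\delta(T)}d\tau$.
These relations give the identities of formal power series
\begin{equation}
 e^{-\hat T}\hat S^\dagger e^{\hat T}=\hat S^\dagger+h(S,T)\rho(T)\hat Z\ ,
 \qquad
 e^{\hat S^\dagger+a\hat Z}=e^{a\rho(S)^*\hat Z}e^{\hat S^\dagger}\ .
\end{equation}
Therefore, with a multi-index $\nu$,
\begin{equation}
 e^{\hat S^\dagger}e^{\hat T}
 =\sum_\nu B_\nu(T)\hat Z^{|\nu|}B_\nu(S)^\dagger\ ,\qquad
 B_\nu(T)=\frac{\rho(T)^{|\nu|}\,l(T)^\nu}{\sqrt{\nu!}}\,e^{\hat T}\ .
\end{equation}
Expand $B_\nu(\sum t_jT_j)=\sum_JB_{\nu J}t^J/J!$, where $B_{\nu J}=0$ for
$|\nu|>|J|$.
Comparing coefficients, we have
$(\hat T^I)^\dagger\hat T^J=\sum_\nu B_{\nu J}\hat Z^{|\nu|}B_{\nu I}^\dagger$.
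Thus
\begin{equation}
 \sum_{I,J}\braket{\hat T^I\psi_J}{\hat T^J\psi_I}
 =\sum_\nu\bra{\phi_\nu}\hat Z^{|\nu|}\ket{\phi_\nu}\ge0\ ,\qquad
 \phi_\nu=\sum_IB_{\nu I}^\dagger\psi_I\ .
\end{equation}
This is (\ref{hb}), and so the measure exists.

\section{Necessity of the Condition}\label{sec:nec}

Let $\cA$ be a BG family, $T\in\cA$ and $H=[T^\sharp,T]$.
Taking $\psi_0=-\hat T^\dagger\psi$ and $\psi_1=\psi$ in (\ref{hb}) for the
single operator $\hat T$, we obtain
\begin{equation}\label{hypo}
 \hat H\ge0\ .
\end{equation}

In $\cF$, take the Glauber state with amplitudes $(x_1,\dots,x_N,-x_{N+1}^*)$.
The expectation value of $\hat H$ in it is $Q_T(x)$ plus a constant.
Scaling $x$ to infinity proves (c)$\Rightarrow$(a), and part 1 is complete.

Part 3 follows from the usual averaging argument for invariant
cones~\cite{OLSH}.
If $Q_T\ne0$, then $Q_T$ is nonzero at some negative vector, which we move to
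$f$.
The average of the traceless matrix $H$ over $U(N)\times U(1)$ is
$Q_T(f)\{(N+1)ff^\sharp+1\}/N$.
So (\ref{hypo}) implies that $E_{N+1,N+1}$ is bounded on one side.
Conversely, if all $Q_T$ vanish, then $\cA$ commutes with $\cA^\sharp$ by
polarization, and the sum in (\ref{hb}) equals
$\|\sum_I(\hat T^I)^\dagger\psi_I\|^2$.

It remains to prove (d)$\Rightarrow$(a).
We first show that (d) implies two conditions in which the representation no
longer appears:
\begin{align}
 Q_T(x)&\ge0\ ,\label{weak}\\
 |(e^{-T}x,e^Tx)|&\ge|(x,x)|\ ,\label{nonzero}
\end{align}
for all $T\in\cA$ and all {\em negative} $x$.
By conjugation it suffices to take $x=f$.

Let $\Pi$ be the projection onto $V$.
Invariance under $U(N)\times U(1)$ gives
\begin{equation}\label{trace}
 \tr(\Pi\hat X\Pi)=\lambda_1(f,Xf)+\lambda_2\tr X
\end{equation}
with real constants $\lambda_1,\lambda_2$.
The choice $X=[fe_\alpha^\sharp,e_\alpha f^\sharp]$ shows that
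$\lambda_1=\tr(\Pi E_{\alpha,N+1}^\dagger E_{\alpha,N+1}\Pi)$ for each
$\alpha\le N$.
As $\cD\ne V$, we have $\lambda_1>0$.
Then $X=H$ and (\ref{hypo}) give (\ref{weak}).

Next consider, for $t\in\C$, the operator on $V$
\begin{equation}
 \Phi(t)=\int d\mu\;e^{t\zeta_T-t^*\zeta_T^*}\,
 \Pi\ket{\omega}\bra{\omega}\Pi\ .
\end{equation}
It satisfies $\|\Phi(t)\|\le1$.
Owing to the exponential moment it is real analytic on the whole plane, and its
Taylor series at $0$ is $\Pi e^{-t^*\hat T^\dagger}e^{t\hat T}\Pi$.
For small $t$ we make the Gauss decomposition
\begin{equation}\label{gauss}
 e^{-t^*T^\sharp}e^{tT}=e^{bf^\sharp}e^{C}e^{fb'^\sharp}\ ,
\end{equation}
where $b,b'\perp f$ and $C$ is block diagonal, all real analytic in $t$ and zero
at $t=0$.
Here $\tr C$ is imaginary, and
\begin{equation}
 (f,Cf)=-\log F(t)\ ,\qquad F(t)\equiv-(e^{-tT}f,e^{tT}f)\ .
\end{equation}
By the Baker-Campbell-Hausdorff formula, (\ref{gauss}) holds for the operators
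as a formal series.
The lowering operators kill $V$, so $\Phi(t)=e^{\hat C}|_V$ near $0$.
Thus (\ref{trace}) gives
\begin{equation}\label{det}
 |\det\Phi(t)|^2=|F(t)|^{-2\lambda_1}\ .
\end{equation}
This identity continues analytically to the component of $\{F\ne0\}$ which
contains $0$.
There it gives $|F|\ge1$, so this component is closed and is the whole plane.
Putting $t=1$ we obtain (\ref{nonzero}).

Now let $\cA$ be maximal.
Then it contains every matrix which commutes with it.
In particular it is closed under matrix products, and it is the direct sum of
maximal commuting families on the blocks.
If $T$ is supported in a positive definite block, adding a large negative vector
of $L$ to $x$ does not change $Q_T(x)$, and (\ref{weak}) gives $Q_T\ge0$.
So from now on we work in $L$.

In two situations (\ref{weak}) already implies (a).
The first is $\dim L\le2$.
Dimension one is trivial, and in dimension two $\tr H=0$ shows that $Q_T$ takes
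the same value on a positive unit vector and on a negative unit vector
orthogonal to it.
The second is the presence of a reducing null line $\C u$.
Then $Hu=0$, so $Q_T(x)=Q_T(x+su)$, and $x+su$ is negative for a suitable $s$
whenever $x\notin u^\perp$.

We therefore assume $\dim L\ge3$ and proceed in three steps.

\medskip\noindent{\em Step 1. Every common eigenvector $w$ of $\cA^\sharp$
satisfies $(w,w)\le0$.}

Let $T^\sharp w=\chi(T)^*w$, and choose $v\ne0$ with $Tv=\chi(T)v$ for all
$T\in\cA$.
The matrix $P=vw^\sharp$ commutes with $\cA$, so $P\in\cA$.
On $w^\perp$ we have $Q_P(x)=-(w,w)|(v,x)|^2$.
If $w$ were positive, the negative vectors would span $w^\perp$, and
(\ref{weak}) would give $v\in\C w$.
Then $\C w$ would be a nondegenerate reducing line, which is impossible in $L$.

\medskip\noindent{\em Step 2. Every element of $\cA$ is a scalar plus a
nilpotent.}

Let $P_1,\dots,P_r\in\cA$ be the projections of the decomposition of $L$ into
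joint generalized eigenspaces, and suppose $r\ge2$.
The function $((1-P_j)x,P_jx)$ is not identically zero, for otherwise $P_j$
would be an orthogonal projection and would split $L$.
Choose a negative $x$ at which none of these functions vanishes.
Every invertible $Y\in\cA$ is $e^T$ with $T\in\cA$.
So by (\ref{nonzero}) the function
\begin{equation}
 G(Y)=(Y^{-1}x,Yx)
\end{equation}
has no zero on the group of invertible elements.
Its winding number along a loop is homotopy invariant and is additive under
pointwise products of loops.

On the loop $Y=1-P_j+sP_j$, with $s$ running over a circle around $0$,
\begin{equation}
 G=s\,((1-P_j)x,P_jx)+O(1)\qquad(|s|\to\infty)\ ,
\end{equation}
so the winding number is $1$.
The product of these $r$ loops is $Y=s1$, on which $G=s^2(x,x)$ for $|s|=1$.
Hence $r=2$.

As $\dim L\ge3$, the family $\C P_1+\C P_2$ is not maximal.
So $\cA$ contains some $M\ne0$ with $M^2=0$, and we may assume $M=P_2M$.
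The range of a nilpotent element is orthogonal to all common eigenvectors of
$\cA^\sharp$.
There are two independent ones, and by Step 1 neither is positive.
Thus the range of $M$ is positive definite.
We choose $x$ so that also $Mx\ne0$.
On the loop $Y=sP_1+P_2+tM$, $|s|=1$,
\begin{equation}
 G=-|t|^2(Mx,Mx)+O(|t|)\qquad(|t|\to\infty)\ .
\end{equation}
The winding number is $0$ for large $t$, but $1$ for $t=0$.
This contradiction shows $r=1$.

\medskip\noindent{\em Step 3. Condition {\rm(a)} holds.}

Let $\cM$ be the set of nilpotent elements of $\cA$.
The nonzero space $(\cM L)^\perp$ consists of common eigenvectors of
$\cA^\sharp$.
By Step 1 it is a line $\C w$ with $(w,w)\le0$, so that $\cM L=w^\perp$.

Suppose first that $M^2=0$ for all $M\in\cM$.
Then all products in $\cM$ vanish, so $\cM$ kills $w^\perp$ and
\begin{equation}\label{squarezero}
 \cM=\{bw^\sharp\mid b\in w^\perp\}\ .
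\end{equation}
For these matrices $Q(x)=(b,b)|(w,x)|^2-(w,w)|(b,x)|^2\ge0$.

Otherwise there is $M\in\cM$ with $M^d\ne0=M^{d+1}$ and $d\ge2$.
Let $d'$ be the largest even number not exceeding $d$.
Put $X(t)=tM$ if $d$ is even, and $X(t)=tM-t^dM^d/d!$ if $d$ is odd.
Then
\begin{equation}
 X(-t)=-X(t)\ ,\qquad e^{X(t)}=\sum_{j=0}^{d'}\frac{t^jM^j}{j!}\ .
\end{equation}
For a negative $x$, the function $g(t)=-(e^{X(-t)}x,e^{X(t)}x)$ has no zero by
(\ref{nonzero}).
It satisfies $g(0)>0$ and $g(-t)=g(t)^*$.
Its continuous argument, normalized to vanish at $0$, is therefore odd.
So $g$ is positive at some point of every circle around $0$.
On the other hand, since $d'$ is even,
\begin{equation}
 g(t)=-\frac{|t|^{2d'}}{(d'!)^2}\,(M^{d'}x,M^{d'}x)+O(|t|^{2d'-1})\ .
\end{equation}
Hence $(M^{d'}x,M^{d'}x)\le0$.
But $M^{d'}x\in w^\perp$, the negative vectors span $L$, and $M^{d'}\ne0$.
It follows that $w$ is null and that the range of $M^{d'}$ is $\C w$.
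This range is invariant under $\cA$, so $\C w$ is a reducing null line, and (a)
follows as we saw above.
This completes the proof of the theorem.

\section{List of the Maximal Families}\label{sec:list}

The proof gives the maximal BG families explicitly.

{\em In any infinite dimensional lowest weight representation, the maximal
commuting families which are BG families are, up to conjugation by $U(N,1)$,
exactly the following.
They are spanned by $1$, the matrices $e_\alpha e_\alpha^\sharp$
$(k<\alpha\le N)$, and one of the sets}
\begin{itemize}
\item[(i)] $e_\alpha f^\sharp$ $(1\le\alpha\le k)$, where $0\le k\le N$;
\item[(ii)] $e_1(f+ce_1)^\sharp$, where $k=1$ and $0<c\le1$;
\item[(iii)] $uu^\sharp$ and $e_\alpha u^\sharp+c_\alpha ue_\alpha^\sharp$
 $(1\le\alpha<k)$, where $1\le k\le N$, $u=e_k+f$ and $0\le c_\alpha\le1$;
\item[(iv)] $e_1f^\sharp+fe_1^\sharp$, where $k=1$.
\end{itemize}

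Each of these satisfies (a) by direct calculation.
Each is a commutative matrix algebra with a cyclic vector, and so is maximal.

For the converse we only have to examine $L$, and $k=0$ is trivial.
For $k=1$ the family is spanned by $1$ and a matrix $vw^\sharp$.
If $v$ and $w$ are parallel, they are null because $L$ is a block, and we get
(iii).
Otherwise (a) means $(v,v)\ge0\ge(w,w)$.
If $v$ is positive we get (i) or (ii).
The same holds if $w$ is negative, since $vw^\sharp-(w,v)1$ then has the
positive range $w^\perp$.
If both are null we may take $v,w=e_1\pm if$, which gives (iv).

For $k\ge2$ we use Step 3.
If $w$ is negative, (\ref{squarezero}) gives (i).
If $w$ is null, $\C w$ is reducing in both branches of Step 3.
We then take $w=u$, and $uu^\sharp\in\cA$ by maximality.
A nilpotent $M\in\cA$ induces on $u^\perp/\C u$ a normal operator, which must be
zero.
Therefore
\begin{equation}
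 M=\xi u^\sharp+u\xi'^\sharp+\gamma uu^\sharp\ ,\qquad
 Q_M(x)=(\|\xi\|^2-\|\xi'\|^2)\,|(u,x)|^2\ ,
\end{equation}
with $\xi,\xi'\in{\rm span}(e_1,\dots,e_{k-1})$.
Every $\xi$ occurs, because $\cM L=u^\perp$.
By (a), $\xi'$ is a contractive antilinear function of $\xi$.
Commutativity says that the bilinear form $(\xi_1',\xi_2)$ is symmetric.
A unitary change of basis makes this form diagonal (the Takagi factorization),
and we arrive at (iii).

Finally we impose the other requirement of Klauder~\cite{KLAUDER}, continuity.
Suppose the $\ket{\omega}$ are nonzero normalizable vectors which depend
continuously on a point of a connected space.
If $T=T^\sharp\in\cA$, they are eigenvectors of the self-adjoint closure of
$\hat T$.
Nearby states are not orthogonal, so the eigenvalue is constant.
By (\ref{def}) $\hat T$ is then a scalar, and so is $T$, since the simple algebra
$su(N,1)$ acts nontrivially.
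This excludes (iii), (iv) and all families with $k<N$.

{\em Thus for $N\ge2$ the standard lowering operators are, up to conjugation and
constants, the only maximal family whose eigenstates can form a connected system
of coherent states in Klauder's sense.}
In $\cH_K$ this singles out the states of \cite{FF} and the measure
(\ref{ffmeasure}).
For $N=1$ there is no such uniqueness, since every $0<c<1$ in (\ref{newton})
gives another system.

\section{Discussion}\label{sec:disc}

We have reduced the existence of a BG measure for $U(N,1)$ to the inequality
$Q_T\ge0$.
For a maximal family the answer is the same in all infinite dimensional lowest
weight representations.
The validity for all $K>0$ noticed in \cite{FF} is an instance of this.

Maximality cannot be dropped from part 2 of the theorem.
For $N=3$ and $\epsilon>0$ the matrix
\begin{equation}\label{exotic}
 T=e_1f^\sharp+\epsilon\,e_2e_3^\sharp
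\end{equation}
has $Q_T(e_2)=-\epsilon^2$.
Nevertheless it spans a BG family in $\cH_K$ if $K>1$ and $\epsilon$ is small
(Appendix \ref{app:exotic}).
We have not classified the non-maximal families in one fixed lowest weight
representation.

Part 1 does not extend to $U(2,2)$.
Let $e_1,e_2$ be the positive and $f_1,f_2$ the negative basis vectors, and let
$T$ map $f_2\mapsto e_2\mapsto f_1\mapsto e_1\mapsto0$.
Then $Q_T(x)=|(f_2,x)|^2+|(e_1,x)|^2\ge0$.
Put $x_1=f_2$, $x_2=f_1+e_2/2$ and $g(t)=\det\,(e^{-tT}x_i,e^{tT}x_j)$.
We have $g(0)>0$, $g(-t)=g(t)^*$ and $g(t)\sim-|t|^8/576$, so $g$ has a zero by
the argument of Step 3.
In the Fock space of four oscillators, take for $V$ the line of the vacuum
belonging to the negative plane ${\rm span}(x_1,x_2)$.
If a measure existed, the derivation of (\ref{det}) would give
$\Phi(t)=g(0)/g(t)$, and hence $|g|\ge g(0)$ everywhere.
So there is none.
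The right criterion for $U(p,q)$ with $p,q\ge2$ remains to be found.

\appendix
\vspace{15mm}
\begin{center}\LARGE\bfseries Appendix\end{center}

\section{Proof of the Criterion (\ref{hb})}\label{app:hb}

If (\ref{def}) holds, the sum in (\ref{hb}) equals
$\int d\mu\,|\sum_I(\zeta^*)^I\braket{\omega}{\psi_I}|^2\ge0$.

Conversely, assume (\ref{hb}).
On the polynomials in $y_1,\dots,y_m$ with coefficients in $\cD$, the form
\begin{equation}
 \braket{\phi\,y^J}{\psi\,y^I}\equiv\braket{\hat T^I\phi}{\hat T^J\psi}
\end{equation}
is nonnegative.
The operators $\hat T_j$, acting on coefficients, and the multiplications $y_j$
all commute, and $y_j$ is adjoint to $\hat T_j$.
So they pass to the quotient by the vectors of norm zero, which contains $\cD$
isometrically.
Since $\|\hat T^I\psi\,y^J\|=\|\hat T^{I+J}\psi\|$, every vector is a joint
analytic vector by (\ref{analytic}).
By Nelson's theorem~\cite{NELSON}, the real and imaginary parts of the
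$\hat T_j$ have strongly commuting self-adjoint closures.
The spectral theorem gives an isometry $U$ of $\cD$ into some $L^2(\Omega,\mu)$
with $U\hat T_j\psi=\zeta_jU\psi$.
We choose representatives of $U\psi$ for a countable basis of $\cD$ and discard
a null set.
Then $\braket{\omega}{\psi}=(U\psi)(\omega)$ satisfies (\ref{def}).

\section{Derivation of the Measure (\ref{lines})}\label{app:lines}

For $|s|<1$ put $A=1+cs$, so that ${\rm Re}\,A>0$ and
\begin{equation}
 \sum_{n=0}^\infty p_n(\omega)\frac{s^n}{n!}=A^{\omega/c}\ ,\qquad
 c^2(1-|s|^2)=A+A^*-|A|^2-(1-c^2)\ .
\end{equation}
The binomial series gives
\begin{equation}\label{binom}
 (1-|s|^2)^{-K}=c^{2K}\sum_{j,l=0}^\infty\frac{(K)_{j+l}}{j!\,l!}\,
 \frac{|A|^{2j}(1-c^2)^l}{(A+A^*)^{K+j+l}}\ .
\end{equation}
Mellin inversion of the Beta integral gives, for $\nu>0$ and $|\arg\tau|<\pi$,
\begin{equation}
 (1+\tau)^{-\nu}=\frac{1}{2\pi\Gamma(\nu)}\int_{-\infty}^\infty dy\,
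 \Big|\Gamma\Big(\frac\nu2+iy\Big)\Big|^2\tau^{-\nu/2+iy}\ .
\end{equation}
With $\tau=A/A^*$ this becomes
\begin{equation}
 (A+A^*)^{-\nu}=\frac{1}{2\pi\Gamma(\nu)}\int_{-\infty}^\infty dy\,
 \Big|\Gamma\Big(\frac\nu2+iy\Big)\Big|^2\,\big|A^{-\nu/2+iy}\big|^2\ .
\end{equation}
We insert it into (\ref{binom}) with $\nu=K+j+l$.
All terms are nonnegative, and the result is
\begin{equation}
 \int d\mu\,|A^{\omega/c}|^2=(1-|s|^2)^{-K}
\end{equation}
with the measure (\ref{lines}).
As $\log A$ covers a neighborhood of $0$, this measure has an exponential
moment.
So we may differentiate in $s$ and $s^*$ at $0$, and we obtain
$\int d\mu\,p_m^*p_n=\delta_{mn}\,n!(K)_n$, as required.

\section{Existence of a Measure for (\ref{exotic})}\label{app:exotic}

Let $V_n$ be the space of homogeneous polynomials of degree $n$ in $z_2,z_3$,
with $\|z_2^az_3^b\|^2=a!\,b!$.
Write $z=z_1$ and $J=z_2\partial_3$.
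Then $\cH_K$ is the orthogonal sum of the spaces of $V_n$-valued polynomials
$\psi(z)$.
On each of them $\hat T=z+\epsilon J$, and
\begin{equation}
 \|\psi\|^2=\int_0^\infty\frac{x^{K+n-1}e^{-x}dx}{\Gamma(K)}
 \int d^2z\,g_x(z)\|\psi(z)\|^2\ ,\qquad
 g_x=\frac{e^{-|z|^2/x}}{\pi x}\ .
\end{equation}
This settles $n=0$.
For $n\ge1$ we have $\|J\|\le n$ and $J^{n+1}=0$.

Put $\psi=e^{\epsilon J\partial}\phi$, so that $\hat T$ multiplies $\phi$ by
$z$.
Integration by parts turns the inner integral into
$\int d^2z\,\bra{\phi(z)}w_x(z)\ket{\phi(z)}$, where
\begin{align}
 w_x&=\sum_{i,j=0}^n\frac{(-\epsilon)^{i+j}}{i!\,j!}\,
 J^{\dagger i}J^j\,\bar\partial^i\partial^jg_x\label{wone}\\
 &=g_x\,e^{\epsilon zJ^\dagger/x}\,C_x\,e^{\epsilon z^*J/x}\ ,\qquad
 C_x=\sum_{j=0}^n\frac{(-\epsilon^2/x)^j}{j!}J^{\dagger j}J^j\ .\label{wtwo}
\end{align}
It suffices to show that $W(z)=\int_0^\infty dx\,x^{K+n-1}e^{-x}w_x(z)$ is a
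nonnegative matrix.
The components of $(W(z)/\Gamma(K))^{1/2}\phi(z)$ then give the functionals in
(\ref{def}).
We assume $K>1$ and $32\epsilon^2\le1$, and put $x_0=16\epsilon^2n\le n/2$.

First let $x\ge x_0$, so that $s\equiv\epsilon^2/x\le1/(16n)$.
The eigenvalue of $C_x$ on $z_2^az_3^b$ is the mean of $(1-sy)^b$ for the
probability density $y^ae^{-y}/a!$.
The region $y\le4n$ has probability at least $1/2$ and contributes at least
$\frac12(3/4)^n$.
The integrand can be negative only for $sy>1$, and this part is at most
$s^n(a+1)_n\le8^{-n}$ in absolute value.
Hence $C_x\ge4^{-n}$, and $w_x\ge0$.
For $2n\le x\le3n$, (\ref{wtwo}) and $\epsilon|z|\le|z|^2/(2n)+n/2$ give
\begin{equation}
 w_x\ge4^{-n}e^{-\epsilon|z|}g_x
 \ge\frac{4^{-n}e^{-n/2}}{3\pi n}\,e^{-|z|^2/n}\ .
\end{equation}
So the region $x\ge x_0$ contributes to $W$ at least
\begin{equation}\label{plus}
 c_1^n\,n^{K+n-1}e^{-|z|^2/n}\ ,
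\end{equation}
with an absolute constant $c_1>0$.

Next let $x<x_0$.
In terms of the number states of one oscillator,
\begin{equation}
 |\bar\partial^i\partial^je^{-|z|^2}|
 =\sqrt{i!\,j!}\;e^{-|z|^2/2}\,|\bra{i}e^{za^\dagger-z^*a}\ket{j}|
 \le\sqrt{i!\,j!}\;e^{-|z|^2/2}\ .
\end{equation}
After rescaling, (\ref{wone}) gives
\begin{equation}
 \|w_x\|\le\frac{e^{-|z|^2/(2x)}}{\pi x}
 \Big(\sum_{j=0}^n\frac{(\epsilon n)^j}{\sqrt{x^jj!}}\Big)^2
 \le\frac{(n+1)^2e^n}{\pi x}\Big(\frac{x_0}{x}\Big)^ne^{-|z|^2/n}\ .
\end{equation}
Since $K>1$, this region contributes to $W$ a matrix of norm at most
\begin{equation}\label{minus}
 \frac{(c_2\epsilon^2)^n}{K-1}\,n^{K+n-1}e^{-|z|^2/n}\ ,
\end{equation}
with an absolute constant $c_2$.
This bound and the positivity for $x\ge x_0$ also justify the exchange of the
$x$- and $z$-integrals.
Comparing (\ref{plus}) with (\ref{minus}), we conclude that $W\ge0$ for every
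$n$ as soon as $c_2\epsilon^2\le c_1\min(1,K-1)$.

\end{document}
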